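\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Non-uniqueness in inverse scattering on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two uniqueness statements of inverse scattering theory fail on
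asymptotically conic manifolds. First, in every dimension $n\geq2$ there are
non-trapping scattering manifolds on which two inequivalent real short range
electrostatic potentials have exactly the same scattering matrix at all
energies, both for the charged wave equation and for a self-adjoint operator
of Dirac type. Second, no asymptotically conic surface of positive total
curvature is determined by its classical scattering map. Each such metric can
be deformed, in infinitely many independent directions, without changing the
scattering directions, the angular momenta or the time delays.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq2$ which,
outside a compact set, is identified with $(r_0,\infty)\times\pa M$, where
$\pa M$ is a closed manifold. Points of this end are written $(r,\theta)$,
and $(\rho,\omega)$ are the dual variables. We extend $r$ to a smooth positive
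function on $M$. A smooth function $a$ belongs to $\Sy_r^\nu$ if
$|\pa_r^\ell\pa_\theta^\alpha a|\leq C_{\ell\alpha}r^{\nu-\ell}$ on the end.
We work with the class of metrics of Ito and Nakamura \cite{IN1,IN2}.

\begin{ass}
There are $\mu>0$ and a cometric $h$ on $\pa M$ such that the cometric of $g$ is
\[
a_1\rho^2+\frac{2\rho\,a_2\cdot\omega}{r}+\frac{\omega\cdot a_3\omega}{r^2},
\qquad a_1-1\in\Sy_r^{-1-\mu},\quad a_2,\ a_3-h\in\Sy_r^{-\mu}.
\]
\end{ass}

A potential is \emph{short range} if it is real and lies in $\Sy_r^{\nu}$ for
some $\nu<-1$. We write $\psi\in B^*$ if $R^{-1}\int_{r\leq R}|\psi|^2$ is
bounded for $R\geq1$, and $\psi\in B_0^*$ if it tends to $0$ as $R\to\infty$.
Let $W$ be short range and $k\in\R\setminus\{0\}$. Each solution
$\psi\in B^*$ of $(-\Delta_g+W-k^2)\psi=0$ has unique asymptotic data
$f_\pm\in L^2(\pa M)$, in the sense that
\begin{equation}\label{eq:asy}
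\psi-r^{-(n-1)/2}\bigl(e^{-ikr}f_-+e^{ikr}f_+\bigr)\in B_0^*
\quad\text{on the end}.
\end{equation}
The correspondence $f_-\mapsto f_+$ is a unitary operator on $L^2(\pa M)$,
the scattering matrix (see \cite{Me}, \cite[Section~4]{IN1}, \cite{IS}).

We apply this to the wave equation in an electrostatic potential $\Phi$,
\begin{equation}\label{eq:wave}
(i\pa_t-\Phi)^2u=(-\Delta_g+V)u,
\end{equation}
where $V$ and $\Phi$ are short range. The substitution $u=e^{-ikt}\psi$ leads
to the potential $W=V-\Phi^2+2k\Phi$. We call the resulting scattering matrix
$S(k;g,V,\Phi)$. Its kernel depends on $2n-1$ variables, counting $k$, while
$\Phi$ depends on only $n$. Nevertheless it does not determine $\Phi$.

\begin{thm}\label{thm:wave}
Let $n\geq2$ and $0<\beta<1$. There are a non-trapping metric $g$ on $\R^n$
satisfying Assumption~A, with $\pa M$ the round sphere of radius $\beta$, and
real potentials $V\in\Sy_r^{-2}$, $\Phi\in\Sy_r^{-1/\beta}$, such that
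\begin{equation}\label{eq:main}
S(k;g,V,\Phi)=S(k;g,V,-\Phi)\quad\text{for all }k\in\R\setminus\{0\},
\end{equation}
and no diffeomorphism of $\R^n$ carries $\Phi$ to $-\Phi$.
\end{thm}

In these examples $-\Delta_g+V-\Phi^2\geq0$, so the conserved energy of
\eqref{eq:wave} is non-negative. If $1/\beta$ is an integer, all coefficients
are smooth in $(1/r,\theta)$, and $g$ is a scattering metric in the original
sense of Melrose \cite{Me}.

In dimension two the metric need not be specially chosen. By the Gauss--Bonnet
formula, the total curvature of a surface satisfying Assumption~A is
$2\pi\chi(M)-\mathrm{length}(\pa M)$. It is positive exactly when $M$ is
diffeomorphic to $\R^2$ and $\pa M$ has length $2\pi\beta$ with $\beta<1$.

\begin{thm}\label{thm:surf}
Let $(M,g)$ be any surface of positive total curvature satisfying
Assumption~A. Then \eqref{eq:main} holds for some real $V\in\Sy_r^{-2}$ and
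$\Phi\in\Sy_r^{-1/\beta}$ with $\Phi\not\equiv0$.
\end{thm}

Uniqueness also fails for self-adjoint operators whose coefficients do not
depend on the energy. Let $\Pi$ be the projection of differential forms onto
degree zero.

\begin{thm}\label{thm:dirac}
Let $g$ and $\Phi$ be those constructed for Theorem~\ref{thm:wave}. There is a
smooth positive density, used to define $d^*$, $B^*$ and $B_0^*$, for which the
operators
\[
D_\pm=d+d^*\pm2\Phi\Pi
\]
have the same scattering data at every energy $k\in\R\setminus\{0\}$. Namely,
there is a linear bijection $\Psi\mapsto\Psi'$ from $B^*\cap\ker(D_+-k)$ to
$B^*\cap\ker(D_--k)$ with $\Psi'-\Psi\in B_0^*$. No bundle isomorphism covering
a diffeomorphism conjugates $D_+$ to $D_-$.
\end{thm}

We next turn to the metric. Melrose and Zworski \cite{MZ} proved that the
scattering matrix is a Fourier integral operator, and Ito and Nakamura
\cite{IN2} showed that it quantizes the classical scattering map. We recall
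this map. If a unit speed geodesic escapes to infinity as $s\to\pm\infty$,
the limits
\[
r_\pm=\lim_{s\to\pm\infty}(r(s)-|s|),\qquad
(\theta_\pm,\omega_\pm)=\lim_{s\to\pm\infty}(\theta(s),\omega(s))
\]
exist, by the argument of \cite[Section~2]{IN2}. The classical scattering map
is $(r_-,\theta_-,\omega_-)\mapsto(r_+,\theta_+,\omega_+)$. It includes the
renormalized length $-r_+-r_-$, and so it amounts to the lens data of
\cite{GLT}.

Let $\mathcal P$ be the space of odd complex polynomials in one variable with
no linear term, regarded as a real vector space.

\begin{thm}\label{thm:lens}
Let $(M,g)$ be any surface of positive total curvature satisfying
Assumption~A. For each $p\in\mathcal P$ there are $T>0$ and a smooth family of
metrics $g_t=(1+e_t)g$, $0\leq t\leq T$, with $e_0=0$ and
$e_t\in\Sy_r^{-1/\beta}$, such that:
\begin{enumerate}
\item[\rm(i)] Each $g_t$ has the same classical scattering map as $g$, and the
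geodesic flows of $g_t$ and $g$ are smoothly conjugate.
\item[\rm(ii)] The derivative $\dot g_0$ is linear in $p$. For $p$ outside a
subspace of dimension at most one, $\dot g_0$ is not the Lie derivative of $g$
along a complete vector field, and $g_t$ is not isometric to $g$ for any
sufficiently small $t>0$.
\end{enumerate}
\end{thm}

The metrics $g_t$ satisfy Assumption~A with the same $h$. The theorem applies,
for example, to $(1+|z|^2)^{\beta-1}|dz|^2$, which is non-trapping, positively
curved, and foliated away from the origin by strictly convex circles.

\begin{rem}
We do not construct two real scalar Schr\"odinger operators $-\Delta_g+V$ with
the same scattering matrix at all energies. For that problem we only show that
the linearization is not injective (Remark~\ref{rem:born}).
Theorem~\ref{thm:lens} makes no claim about the quantum scattering matrices of
$g_t$, or about expansions of $g_t$ in powers of $1/r$.
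\end{rem}

All four theorems come from one observation. The cone over the sphere of radius
$\beta$ is $|x|^{2\beta-2}dx^2$. If $\beta<1$, then at fixed energy the momentum
$\xi$ dual to $x$ tends to zero at infinity. A transformation generated by a
function of $\xi$ which vanishes at $\xi=0$ therefore leaves the scattering data
unchanged. The task is to find such transformations that keep the form of the
equation. For \eqref{eq:wave} the Fourier multiplier $(k+i\xi_1)/(k-i\xi_1)$
does so, on a suitable class of metrics. For the geodesic flow we start from
$\re p(\xi_1-i\xi_2)$ and add terms of lower degree so that its Hamilton flow
takes Riemannian cosphere bundles to Riemannian cosphere bundles.

On Euclidean space the high energy limit of the scattering operator determines
a short range electric potential; see \cite{EW}, \cite{Ju} and \cite{BW} for the
Schr\"odinger, Dirac and Klein--Gordon equations. On scattering manifolds, Joshi
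and S\'a Barreto \cite{JS} recover the asymptotic expansion of the metric under
conditions on $\pa M$, and Isozaki and Lassas \cite{IL} recover the manifold
when one end is already known. Non-uniqueness is known in one dimension, where
it comes from bound states \cite{Ba}, and at a single energy \cite{GN}. In the
plane, the leading singularity of the scattering amplitude can vanish at all
energies \cite{WY}. We know of no earlier example in which inequivalent short
range potentials on a scattering manifold of dimension $n\geq2$ have equal
scattering matrices at all energies. The algebra in Section~3 is a variant of
the commutation method \cite{De}.

Guillarmou, Lassas and Tzou \cite{GLT} introduced the lens rigidity problem for
asymptotically conic manifolds. They proved injectivity of the X-ray transform
in the absence of trapping and conjugate points, and a deformation rigidity
theorem in negative curvature. On surfaces, conjugate points cause cancellation
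of singularities in this transform \cite{MSU}. Even so, compact non-trapping
surfaces with strictly convex boundary are lens rigid according to the recent
preprint \cite{LR}. Theorem~\ref{thm:lens} shows that this statement fails when
the boundary is at infinity. Our deformations solve the dispersionless
Veselov--Novikov equations. These are due to Krichever \cite{Kr}, and
Konopelchenko and Moro \cite{KM} studied them as formal deformations of the
eikonal equation. The recursion defining them is also the Fourier decomposition
of the geodesic vector field in \cite{GK}. What we add is their solvability in
symbol classes and the invariance of the scattering map. Compact relatives are
Guillemin's Zoll deformations \cite{Gu} and the spheres of revolution in
\cite{AM}.

Section~2 introduces the coordinates and function spaces. Section~3 contains the
intertwining relation, from which Theorems \ref{thm:wave}--\ref{thm:dirac} are
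derived in Section~4. Theorem~\ref{thm:lens} is proved in Section~5, apart from
an existence theorem which is postponed to Appendix~A.

We use the following notation. We set $\jap x=(1+|x|^2)^{1/2}$, and
$\Sy_x^\nu$ is the class of smooth functions with
$|\pa_x^\alpha a|\leq C_\alpha\jap x^{\nu-|\alpha|}$. The symbols $\Delta$,
$\nabla$ and $\dv$ without a subscript are Euclidean, and $\pa_1=\pa/\pa x_1$.
On $\C=\R^2$ we write $\pa=\pa/\pa z$ and $\db=\pa/\pa\bar z$. The Hamilton
vector field of $F$ is $H_F=\pa_\xi F\cdot\pa_x-\pa_xF\cdot\pa_\xi$.

\section{Symbol classes and coordinates on scattering surfaces}

We call a diffeomorphism $x:M\to\R^n$ a system of \emph{$\beta$-adapted
coordinates} if $r$ is comparable to $\jap x^\beta$ and
$\Sy_r^\nu=\Sy_x^{\beta\nu}$ for all $\nu$. In this section $(M,g)$ is a surface
as in Theorem~\ref{thm:surf}, and $\theta\in\R/2\pi\mathbb Z$ is proportional to
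arc length on $\pa M$.

\subsection{Isothermal coordinates}

\begin{lem}\label{lem:iso}
There are $\beta$-adapted coordinates $z:M\to\C$ and $\nu>0$ such that
$g=\sigma|dz|^2$ and, for large $|z|$,
\[
z\in r^{1/\beta}e^{i\theta}(1+\Sy_x^{-\nu}),\qquad
\sigma\in\beta^2|z|^{2\beta-2}(1+\Sy_x^{-\nu}).
\]
\end{lem}

\begin{proof}
Put $w=r^{-1/\beta}e^{-i\theta}$, so that
$dr^2+\beta^2r^2d\theta^2=\beta^2|w|^{-2\beta-2}|dw|^2$. Fix
$0<\nu<\min(1,\beta\mu)$. By Assumption~A, the Beltrami coefficient $\kappa$ of
$g$ in the coordinate $w$ satisfies
$|\pa_w^\alpha\kappa|\leq C_\alpha|w|^{\nu-|\alpha|}$, where $\pa_w^\alpha$
denotes real partial derivatives. Thus $\kappa$ extends to a $C^\nu$ function
with $\kappa(0)=0$. By the Korn--Lichtenstein theorem \cite{Ch}, the equation
$\pa_{\bar w}\tilde w=\kappa\pa_w\tilde w$ has a solution which is a
$C^{1,\nu}$ diffeomorphism near $0$. We normalize it so that
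$e=\tilde w-w=O(|w|^{1+\nu})$. Interior elliptic estimates for
$\pa_{\bar w}e-\kappa\pa_we=\kappa$ on rescaled annuli give
$|\pa_w^\alpha e|\leq C_\alpha|w|^{1+\nu-|\alpha|}$.

With $\tilde w$ as a chart at infinity, $M\cup\{\infty\}$ is a compact Riemann
surface of genus zero. Hence there is a biholomorphism $z:M\to\C$ such that
$z-1/\tilde w$ is holomorphic at $\tilde w=0$. This gives the formula for $z$,
and the other assertions follow by the chain rule.
\end{proof}

\subsection{Weighted Sobolev spaces}

Fix $0<\delta<\min(1,2-2\beta)$. For integers $s\geq0$, let $X^s$ be the Hilbert
space of functions on $\C$ with
\[
\|f\|_s^2=\sum_{|\alpha|\leq s}
\bigl\|\jap z^{\delta-1+|\alpha|}\pa_x^\alpha f\bigr\|_{L^2}^2<\infty .
\]
Let $Y^s=\jap z^{-1}X^s$ and $X^\infty=\bigcap_sX^s$. Then $\sigma\in X^\infty$.
The Sobolev inequalities on rescaled annuli show that $X^s$ is an algebra for
$s\geq2$, and that
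\begin{equation}\label{eq:sob}
|\pa_x^\alpha f(z)|\leq C\jap z^{-\delta-|\alpha|}\|f\|_{|\alpha|+2}.
\end{equation}
In particular $X^\infty\subset\Sy_x^{-\delta}$.

Let $\mathcal Cf=(\pi z)^{-1}*f$, so that $\db\mathcal Cf=f$. Since
$0<\delta<1$, the kernel $|z|^{\delta-1}|z-z'|^{-1}|z'|^{-\delta}$ defines a
bounded operator on $L^2(\R^2)$ \cite{SW}. Hence $\mathcal C:Y^0\to X^0$ is
bounded. Elliptic estimates on rescaled annuli then show that
\begin{equation}\label{eq:cauchy}
\mathcal C:Y^{s-1}\to X^s,\qquad \mathcal B:=\mathcal C\pa:X^s\to X^s
\end{equation}
are bounded for $s\geq1$. We have $\db\mathcal Bf=\pa f$.

\subsection{A complex solution of the eikonal equation}

The metrics to which Section~3 applies are the following.

\begin{ass}
There are $0<\beta<1$ and $\beta$-adapted coordinates in which the cometric of
$g$ is
\[
m(x)^{-1}|\xi|^2-\xi_1^2,\qquad\text{where }m\in\Sy_x^{2\beta-2},\quad
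c\jap x^{2\beta-2}\leq m<1,\quad c>0.
\]
\end{ass}

\begin{lem}\label{lem:eik}
Every surface as in Theorem~\ref{thm:surf} satisfies Assumption~B.
\end{lem}

\begin{proof}
For small $\e>0$, the contraction principle gives a unique small solution
$f\in X^2$ of
\[
f+f\,\mathcal Bf=\e\sigma .
\]
We claim that $f\in X^\infty$. For $(a,b)\in\C^2$ near $(1,0)$ put
$f_{a,b}(z)=f(az+b)$. Since $\mathcal B(f_{a,b})=(a/\bar a)(\mathcal Bf)_{a,b}$,
the function $f_{a,b}$ is the small solution of
$F+(\bar a/a)F\,\mathcal BF=\e\sigma_{a,b}$. The right side is a smooth
$X^2$-valued function of $(a,b)$. By the implicit function theorem, so is
$f_{a,b}$. Differentiating at $(1,0)$, we find that $\pa^i\db^jf$ and
$z^i\bar z^j\pa^i\db^jf$ belong to $X^2$ for all $i,j$. This proves the claim.

The form $(1+\mathcal Bf)\,dz+f\,d\bar z$ is closed, so it equals $dZ$ for some
$Z:\C\to\C$. The Jacobian matrix of $Z$ differs from the identity by a uniformly
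small element of $\Sy_x^{-\delta}$. Hence $Z$ is a diffeomorphism which preserves
the classes $\Sy_x^\nu$. Extending the cometric complex bilinearly, we have
\[
\langle dZ,dZ\rangle_g=4\sigma^{-1}\pa Z\,\db Z=4\e .
\]
Define new coordinates by $x_2+ix_1=Z/(2\sqrt\e)$. Then
$\langle dx_1,dx_2\rangle_g=0$ and $|dx_2|_g^2-|dx_1|_g^2=1$. Assumption~B
follows with $m=|dx_2|_g^{-2}$.
\end{proof}

\section{An intertwining relation}

In this section $n\geq2$ is arbitrary, and $g$ satisfies Assumptions~A and~B.
We use the density $m\,dx$, and write $L^2_{-s}=r^{s}L^2(m\,dx)$. Then
\[
L^2_{-1/2}\subset B_0^*\subset B^*\subset L^2_{-s}\qquad(s>1/2).
\]
For this density, the operator $d^*d$ on functions is
\[
P=m^{-1}(-\Delta+\pa_1m\pa_1).
\]
Here and in \eqref{eq:fac}, products denote compositions of operators. Let
$m_1=\pa m/\pa x_1$ and $b=m^{(2-n)/4}(1-m)^{1/4}$. Then $m\,dx=b^2dv_g$, so
multiplication by $b$ is unitary from $L^2(m\,dx)$ to $L^2(dv_g)$, and
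$bPb^{-1}=-\Delta_g+(\Delta_gb)/b$. We set
\begin{equation}\label{eq:pot}
\Phi=\frac{m_1}{2m}\in\Sy_x^{-1}=\Sy_r^{-1/\beta},\qquad
V=\frac{\Delta_gb}{b}+\Phi^2\in\Sy_x^{-2\beta}=\Sy_r^{-2}.
\end{equation}
With these choices,
\begin{equation}\label{eq:conj}
-\Delta_g+V-(k\mp\Phi)^2=b\,(P\pm2k\Phi-k^2)\,b^{-1}.
\end{equation}
In particular $-\Delta_g+V-\Phi^2\geq0$. We shall use the elementary implication
\begin{equation}\label{eq:cacc}
\psi,\ P\psi\in L^2_{-s}\quad\Longrightarrow\quad|d\psi|_g\in L^2_{-s}.
\end{equation}
To prove it, pair $P\psi$ with $\chi(r/R)^2r^{-2s}\psi$, where $\chi$ is a
cut-off function, integrate by parts, and let $R\to\infty$.

\begin{prop}\label{prop:int}
Let $k\in\R\setminus\{0\}$. The operator $U=(k+\pa_1)(k-\pa_1)^{-1}$ is a
bijection
\[
B^*\cap\ker(P+2k\Phi-k^2)\longrightarrow B^*\cap\ker(P-2k\Phi-k^2),
\]
and $U\psi-\psi\in L^2_{-1/2}$ for every $\psi$ in the first space. Consequently
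\eqref{eq:main} holds for the potentials \eqref{eq:pot}.
\end{prop}

\begin{proof}
Put $A_\pm=k\pm\pa_1$. These operators are invertible on tempered distributions
and commute with $\Delta$. Expanding the product gives
\begin{equation}\label{eq:fac}
L_\pm:=-\Delta-A_\mp mA_\pm=-\Delta+\pa_1m\pa_1\pm km_1-k^2m
=m(P\pm2k\Phi-k^2).
\end{equation}
Since $A_-U=UA_-=A_+$, we obtain
\[
L_-U=-\Delta U-A_+mA_+=UL_+ .
\]

Let $\psi\in B^*$ and $L_+\psi=0$. Then $\psi$ is tempered, and $L_-U\psi=0$.
Put $\gamma=1/\beta-1>0$. By \eqref{eq:cacc}, $|d\psi|_g\in L^2_{-1/2-\gamma}$.
Moreover
\[
|\pa_1\psi|\leq\Bigl(\frac m{1-m}\Bigr)^{1/2}|d\psi|_g
\leq Cr^{-\gamma}|d\psi|_g ,
\]
so $\pa_1\psi\in L^2_{-1/2}$. Now
\[
U\psi-\psi=2A_-^{-1}\pa_1\psi .
\]
The operator $A_-^{-1}$ is a convolution in $x_1$ with a kernel bounded by
$e^{-|kx_1|}$. It is bounded on $L^2_{-1/2}$, because the weight $r^{-1}m$ is
comparable to a power of $\jap x$. Hence $U\psi-\psi\in L^2_{-1/2}\subset B_0^*$.

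Replacing $k$ by $-k$ exchanges the two kernels and turns $U$ into $U^{-1}$, so
$U$ is bijective. By \eqref{eq:conj}, $b\psi$ and $bU\psi$ solve the stationary
equations for $\Phi$ and $-\Phi$. They have the same data $f_\pm$ in
\eqref{eq:asy}, and \eqref{eq:main} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:wave}, \ref{thm:surf} and \ref{thm:dirac}}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Let $0<\e^2\leq\beta/4$ with $\e>0$. Let $g$ have the cometric
$m^{-1}|\xi|^2-\xi_1^2$, where
\[
\frac1m=\e^{-2}\jap x^{2-2\beta}+\frac{x_1^2}{\jap x^2}.
\]
Note that $m\leq\e^2$. For large $|x|$ put $r=\e|x|^\beta/\beta$ and
$\theta=x/|x|$. Then Assumption~B holds. If $h_0$ is the cometric of the unit
sphere, we compute
\begin{align*}
a_1&=\e^2|x|^{2\beta-2}\bigl(m^{-1}-x_1^2/|x|^2\bigr)\in1+\Sy_x^{-2},\\
a_2&=-r\,(\pa_1r)(\pa_1\theta)\in\Sy_x^{2\beta-2},\\
a_3&=r^2\bigl(m^{-1}|x|^{-2}h_0-\pa_1\theta\otimes\pa_1\theta\bigr)
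\in\beta^{-2}h_0+\Sy_x^{2\beta-2}.
\end{align*}
Thus Assumption~A holds with $\mu=2/\beta-2$ and $h=\beta^{-2}h_0$.

We check that $g$ is non-trapping. Let $q=|\xi|^2-m(1+\xi_1^2)$. The unit
cosphere bundle is $\{q=0\}$, and the geodesic vector field on it is
$(2m)^{-1}H_q$. On this set $1+\xi_1^2\leq(1-\e^2)^{-1}$. The formula for $m$
gives $-x\cdot\nabla m\leq(2-2\beta+2\e^2)m$. Therefore
\[
\frac1{2m}H_q(x\cdot\xi)=1+\frac{x\cdot\nabla m}{2m}(1+\xi_1^2)
\geq\frac{\beta-2\e^2}{1-\e^2}\geq\frac\beta2 .
\]
So $|x\cdot\xi|\to\infty$ along every geodesic in both directions, and no
geodesic is trapped. A positive lower bound persists when $m$ is changed by a
$C^1$-small amount on a fixed compact set.

The function $\Phi=m_1/(2m)$ is odd in $x_1$, positive for $x_1<0$, and tends to
zero at infinity. Let $x^0$ be a point where it is maximal. Choose
$\varphi\in C_0^\infty(\{x_1<0\})$ with $\pa_1\varphi(x^0)>0$, and replace $m$
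by $me^{2\tau\varphi}$ with small $\tau>0$. Assumptions~A and~B and non-trapping
are preserved. The maximum of $\Phi$ increases and its minimum stays the same.
Hence $\Phi$ and $-\Phi$ now have different ranges, and no diffeomorphism
relates them. Proposition~\ref{prop:int} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Combine Lemma~\ref{lem:eik} and Proposition~\ref{prop:int}. Since $m$ is
positive and tends to zero at infinity, $\Phi$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
We take the density $m\,dx$. Let $\Psi=\sum_j\psi_j\in B^*$, with $\psi_j$ of
degree $j$, solve $D_+\Psi=k\Psi$. In degrees zero and one this reads
\[
d^*\psi_1+2\Phi\psi_0=k\psi_0,\qquad d\psi_0+d^*\psi_2=k\psi_1 .
\]
Hence $P\psi_0=kd^*\psi_1$ and $(P+2k\Phi-k^2)\psi_0=0$. Put
\[
e=U\psi_0-\psi_0,\qquad\Psi'=\Psi+e+k^{-1}de .
\]
The equations of positive degree remain true for $\Psi'$. In degree zero,
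Proposition~\ref{prop:int} gives
$kd^*\psi_1'=P\psi_0'=(k^2+2k\Phi)\psi_0'$. Thus $D_-\Psi'=k\Psi'$.

We know that $e\in L^2_{-1/2}$, and
$Pe=k^2e+2k\Phi(\psi_0+\psi_0')\in L^2_{-1/2}$. By \eqref{eq:cacc} it follows
that $\Psi'-\Psi\in B_0^*$. The same construction with $U^{-1}$ gives the inverse
map.

A conjugacy between $D_+$ and $D_-$ preserves principal symbols, so it covers an
isometry and respects the Clifford multiplication $c$. Write an operator of Dirac
type as $c\circ\nabla+E$, with $\nabla$ a Clifford connection. Two Clifford
connections differ by a one-form whose values commute with $c$. If $Q$ commutes
with $c$, then $\operatorname{tr}(c(\xi)Q)=0$, as one sees by conjugating with
$c(\eta)$ for $\eta\perp\xi$. So the function $\operatorname{tr}E$ is an
invariant of the operator. For $D_\pm$ it equals $\pm2\Phi$, because the other
terms of $E$ change the degree. These two functions have different ranges, so no
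conjugacy exists.
\end{proof}

\begin{rem}\label{rem:born}
Let $g=\sigma|dz|^2$ be as in Lemma~\ref{lem:iso}. The potential
$W=\pa_1\log\sigma$ is short range, non-zero and independent of $k$. If
$\psi\in B^*$ solves $(-\Delta_g-k^2)\psi=0$, then differentiation gives
$(-\Delta_g-k^2)\pa_1\psi=k^2W\psi$. So $\psi-\tau k^{-2}\pa_1\psi$ solves the
Schr\"odinger equation with potential $\tau W$ to first order in $\tau$. As in
Section~3, $\pa_1\psi\in B_0^*$. Hence the Born term of $W$ vanishes at every
energy.
\end{rem}

\section{Proof of Theorem \ref{thm:lens}}

We use the coordinates $z=x_1+ix_2$ of Lemma~\ref{lem:iso}, and now write
$g=\sigma_0|dz|^2$.

\subsection{The deformation equation}

Let $p(\zeta)=c_3\zeta^3+c_5\zeta^5+\dots+c_N\zeta^N$, and put $c_1=0$. For real
$\sigma\in X^\infty$ we define functions $v_j=v_j(\sigma)$ by
\begin{equation}\label{eq:rec}
v_N=c_N,\qquad
v_{j-2}=c_{j-2}-\mathcal C(\sigma\pa v_j+jv_j\pa\sigma),\quad j=N,N-2,\dots,3 .
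\end{equation}
They are linear in $p$, and $v_j-c_j\in X^\infty$ by \eqref{eq:cauchy}. We
consider the equation
\begin{equation}\label{eq:flow}
\pa_t\sigma=\mathcal N(\sigma):=-2\re\pa(\sigma v_1)=-\dv(\sigma v),
\qquad v=(\re v_1,\im v_1).
\end{equation}

\begin{prop}\label{prop:ex}
For some $T>0$, equation \eqref{eq:flow} has a real solution
$\sigma_t\in C^\infty([0,T];X^\infty)$ with initial value $\sigma_0$.
\end{prop}

The proof is in Appendix~A. The time-dependent vector field $v$ is bounded in
$\Sy_x^{-\delta}$. Let $\Gamma_t$ be the inverse of its flow. Gronwall's
inequality shows that $\Gamma_t(x)-x\in\Sy_x^{-\delta}$. Since \eqref{eq:flow} is
a continuity equation,
\[
\sigma_t=(\sigma_0\circ\Gamma_t)\det D\Gamma_t>0 .
\]
As $\nabla\log\sigma_0\in\Sy_x^{-1}$, we obtain
\begin{equation}\label{eq:et}
e_t:=\sigma_t/\sigma_0-1\in\Sy_x^{-1-\delta}\subset\Sy_r^{-1/\beta}.
\end{equation}
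We set $g_t=\sigma_t|dz|^2$.

\subsection{Classical flow and the scattering map}

Let $\zeta=\xi_1-i\xi_2$, and put
\[
q_t=\tfrac12(|\xi|^2-\sigma_t),\qquad
F_t=\re\sum_{j=1,3,\dots,N}v_j(\sigma_t)\,\zeta^j .
\]
The set $\Sigma_t=\{q_t=0\}$ is the unit cosphere bundle of $g_t$. For a function
$a(z)$ we have $H_{q_t}a=\bar\zeta\pa a+\zeta\db a$, and
$H_{q_t}\zeta=\pa\sigma_t$. So on $\Sigma_t$,
\[
H_{q_t}(v_j\zeta^j)=(\db v_j)\,\zeta^{j+1}
+(\sigma_t\pa v_j+jv_j\pa\sigma_t)\,\zeta^{j-1}.
\]
By \eqref{eq:rec} the sum over $j$ telescopes, and
\begin{equation}\label{eq:cob}
H_{q_t}F_t=\re\pa(\sigma_tv_1)=-\tfrac12\pa_t\sigma_t=\pa_tq_t
\quad\text{on }\Sigma_t .
\end{equation}
Equivalently, $\pa_t+H_{F_t}$ is tangent to $\bigcup_t\{t\}\times\Sigma_t$. On
this set we have
\begin{equation}\label{eq:bd}
|\xi|\leq C\jap x^{\beta-1},\quad|F_t|\leq C|\xi|,\quad|\pa_\xi F_t|\leq C,\quad
|\pa_xF_t|\leq C\jap x^{-1}|\xi| .
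\end{equation}
Therefore the flow of $H_{F_t}$ defines diffeomorphisms
$\chi_t:\Sigma_0\to\Sigma_t$ for $0\leq t\leq T$, and they move $x$ by a bounded
Euclidean distance.

Let $\lambda=\xi\cdot dx$. By Cartan's formula and \eqref{eq:bd},
\[
\chi_t^*\lambda=\lambda+dG_t,\qquad
G_t=\int_0^t(\xi\cdot\pa_\xi F_\tau-F_\tau)\circ\chi_\tau\,d\tau
=O(\jap x^{\beta-1}).
\]
Let $\phi^t_s$ be the geodesic flow of $g_t$. Its orbits are the characteristics
of $d\lambda$ on $\Sigma_t$, and the elapsed time along an orbit is the integral
of $\lambda$. Hence
\[
\chi_t(\phi^0_sy)=\phi^t_{s+G_t(\phi_s^0y)-G_t(y)}(\chi_ty),\qquad y\in\Sigma_0 .
\]
It follows that $\Theta_t(y)=\phi^t_{-G_t(y)}(\chi_ty)$ satisfies
$\Theta_t\circ\phi^0_s=\phi^t_s\circ\Theta_t$. The map $\Theta_t$ is a
diffeomorphism, with inverse $\chi_ty\mapsto\phi^0_{G_t(y)}(y)$.

We now show that $\Theta_t$ tends to the identity at infinity. By
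Lemma~\ref{lem:iso}, $|\nabla r|\leq C|x|^{\beta-1}$ and
$|\nabla\theta|\leq C|x|^{-1}$. Also $\omega=\Omega(x)\cdot\xi$, where the vector
field $\Omega=\pa_\theta$ has components in $\Sy_x^1$. Then \eqref{eq:bd} gives
\[
|H_{F_t}r|+|H_{F_t}\theta|+|H_{F_t}\omega|\leq C|x|^{\beta-1}
\]
for large $|x|$. Along unit speed geodesics, $r$, $\theta$ and $\omega$ have
bounded derivatives by Assumption~A. Hence $\Theta_t$ changes each of $r$,
$\theta$, $\omega$ by $O(|x|^{\beta-1})$, which tends to zero. An orbit and its
image under $\Theta_t$ therefore escape in the same time directions and have the
same limits $(r_\pm,\theta_\pm,\omega_\pm)$. This proves (i).

\subsection{Non-triviality of the deformations}

The function $\dot\sigma_0=\mathcal N(\sigma_0)$ is real linear in $p$. Let
$\mathcal P_0$ be the subspace of those $p$ for which
\begin{equation}\label{eq:triv}
\dot\sigma_0=Y\cdot\nabla\sigma_0
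\end{equation}
for some Euclidean Killing field $Y(z)=icz+b$, with $c\in\R$ and $b\in\C$.

\begin{lem}
$\dim\mathcal P_0\leq1$.
\end{lem}

\begin{proof}
By linearity, it suffices to show that \eqref{eq:triv} with $c=0$ forces $p=0$.
Suppose instead that $c_N\neq0$. We have
$H_{q_0}(Y\cdot\xi)=\frac12Y\cdot\nabla\sigma_0$. By \eqref{eq:cob}, the function
$I=F_0+Y\cdot\xi$ is therefore constant along the geodesics in $\Sigma_0$. Since
$Y$ is constant, $I$ tends to zero at infinity, so it vanishes on every escaping
geodesic.

For large $|x|$ we have, on $\Sigma_0$,
\[
H_{q_0}^2\bigl(\tfrac12|x|^2\bigr)=H_{q_0}(x\cdot\xi)
=\sigma_0+\tfrac12x\cdot\nabla\sigma_0=(\beta+o(1))\sigma_0>0 .
\]
So every geodesic starting at a distant point $x$ with $x\cdot\xi>0$ escapes. On
the circle $|\zeta|^2=\sigma_0(x)$, the function $I$ is then a trigonometric
polynomial which vanishes on an arc. Its top coefficient is a non-zero multiple
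of $c_N$, a contradiction.
\end{proof}

Let $p\notin\mathcal P_0$. If $\dot g_0$ were the Lie derivative of $g$ along a
complete vector field $Y$, then $Y$ would be conformal and complete, so
$Y(z)=az+b$. This gives $\dot\sigma_0/\sigma_0\to2\beta\re a$ at infinity. By
\eqref{eq:flow} the limit is zero. Hence \eqref{eq:triv} would hold, which is
excluded.

Finally, suppose that $g_{t_j}$ is isometric to $g$ for a sequence
$t_j\downarrow0$. An isometry is conformal, so it has the form $az+b$ or
$a\bar z+b$. Lemma~\ref{lem:iso} and \eqref{eq:et} force $|a|=1$. Thus
$\sigma_{t_j}=\sigma_0\circ E_j$ with Euclidean motions $E_j$. Since
$\sigma_0(E_j(0))\to\sigma_0(0)>0$, the sequence $E_j$ is bounded. A subsequence
converges to an element of the stabilizer $K$ of $\sigma_0$.

Choose a complement $\mathfrak m$ to the Lie algebra of $K$ in the space of
Killing fields. Along the subsequence we can write $E_j=\kappa_j\circ\exp Y_j$,
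with $\kappa_j\in K$ and $\mathfrak m\ni Y_j\to0$. Then, locally uniformly,
\[
t_j\dot\sigma_0+O(t_j^2)=Y_j\cdot\nabla\sigma_0+O(|Y_j|^2).
\]
The map $Y\mapsto Y\cdot\nabla\sigma_0$ is injective on the finite-dimensional
space $\mathfrak m$. Hence $Y_j/t_j$ is bounded, and any limit point satisfies
\eqref{eq:triv}. This contradiction proves (ii). \qed

\appendix
\section{Energy estimates}

Here we prove Proposition~\ref{prop:ex}. For $s\geq6$,
\[
\|ff'\|_s+\|f\nabla f'\|_{Y^{s-1}}
\leq C\bigl(\|f\|_s\|f'\|_{s-1}+\|f\|_{s-1}\|f'\|_s\bigr).
\]
Indeed, in each term of the Leibniz expansion one factor carries at most
$s/2\leq s-3$ derivatives, and we estimate it by \eqref{eq:sob}.

From now on $s\geq7$, and $K$ denotes various polynomials in $\|\sigma\|_{s-1}$
with positive coefficients depending on $s$ and $p$. By \eqref{eq:cauchy} and
\eqref{eq:rec}, the maps $\sigma\mapsto v_j-c_j$ are continuous polynomial maps
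on $X^s$, and
\begin{equation}\label{eq:tame}
\|v_j-c_j\|_{s-1}\leq K,\qquad
\|v_j-c_j\|_s+\|\sigma v_1\|_s\leq K\|\sigma\|_s .
\end{equation}
The operator $\mathcal N$ loses one derivative, but the loss cancels in the
energy.

\begin{lem}\label{lem:en}
For real $\sigma\in X^\infty$,
$|(\mathcal N(\sigma),\sigma)_{X^s}|\leq K\|\sigma\|_s^2$.
\end{lem}

\begin{proof}
The terms of the inner product with $|\alpha|<s$ are bounded by \eqref{eq:tame}.
Fix $\alpha$ with $|\alpha|=s$, and put $w=\jap z^{\delta-1+s}$. We write $R$ for
any function with $\|wR\|_{L^2}\leq K\|\sigma\|_s$. We write $W$, $W_l$ for smooth
functions which are bounded by $K$ together with their first derivatives. Put
\[
u_l=\pa_x^\alpha\mathcal B^l\sigma\quad(0\leq l\leq N),\qquad
b_j=\pa_x^\alpha v_j .
\]
These functions are of type $R$, and $\db u_{l+1}=\pa u_l$.

When $\pa_x^\alpha$ is applied to $\sigma\pa v_j$ or $v_j\pa\sigma$, every term
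in which neither factor carries $s+1$ derivatives is of type $R$. This follows
from \eqref{eq:sob} and \eqref{eq:tame}, since one factor carries at most
$(s+1)/2\leq s-3$ derivatives.

We claim that
\begin{equation}\label{eq:claim}
\pa b_j=\sum_lW_l\,\pa u_l+R .
\end{equation}
This is clear for $j=N$, because $b_N=0$. If it holds for $j$, then
\eqref{eq:rec} gives, with new coefficients $W_l$,
\[
\db b_{j-2}=-\sigma\pa b_j-jv_j\pa u_0+R=\sum_lW_l\,\db u_{l+1}+R .
\]
Put $e=b_{j-2}-\sum_lW_lu_{l+1}$. Both $e$ and $\db e$ are of type $R$. Since
$\|\pa(we)\|_{L^2}=\|\db(we)\|_{L^2}$ and $|\nabla w|\leq Cw$, so is $\pa e$. This
proves \eqref{eq:claim} for $j-2$.

It follows that $\pa_x^\alpha\pa(\sigma v_1)=\sum_lW_l\pa u_l+R$. As $u_0$ is
real, it remains to bound $J_{0,l}$, where
\[
J_{i,l}=\int w^2\,W\,u_i\,\pa u_l\,dx .
\]
Write $\equiv$ for equality up to terms bounded by $K\|\sigma\|_s^2$. Integration
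by parts gives $J_{i,l}\equiv-J_{l,i}$. For $l\geq1$, a second integration by
parts gives
\[
J_{i,l}\equiv-\int w^2Wu_l\,\db u_{i+1}\,dx
\equiv\int w^2Wu_{i+1}\,\db u_l\,dx=J_{i+1,l-1}.
\]
Therefore $J_{0,l}\equiv J_{l,0}\equiv-J_{0,l}$, that is, $J_{0,l}\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
For $0<\e\leq1$ consider $\pa_t\sigma=\e\Delta\sigma+\mathcal N(\sigma)$ with
initial value $\sigma_0$. The heat semigroup is strongly continuous on $X^s$, and
$\nabla e^{\tau\Delta}$ has norm $O(\tau^{-1/2})$ there for $0<\tau\leq1$. Since
$\mathcal N(\sigma)=-\dv(\sigma v)$, Duhamel's formula and the contraction
principle give a real solution in $X^s$, which continues as long as its norm is
bounded. By \eqref{eq:tame} and Gronwall's inequality, a bound in $X^{s-1}$
implies a bound in $X^s$. So the solution lies in $X^\infty$ as long as it is
bounded in $X^7$.

Integration by parts gives $(\Delta\sigma,\sigma)_{X^s}\leq C\|\sigma\|_s^2$.
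Together with Lemma~\ref{lem:en}, this yields
\[
\frac d{dt}\|\sigma\|_s^2\leq K(\|\sigma\|_{s-1})\,\|\sigma\|_s^2,\qquad s\geq7,
\]
uniformly in $\e$. The case $s=7$ gives an interval $[0,T]$ independent of $\e$.
By induction on $s$, the solutions are bounded in $C^1([0,T];X^s)$ for every $s$.

A subsequence converges as $\e\to0$, locally uniformly together with all spatial
derivatives. By \eqref{eq:sob}, the arguments of $\mathcal C$ in \eqref{eq:rec}
are uniformly $O(\jap z^{-1-\delta})$. So the $v_j$ converge as well, by dominated
convergence, and the limit solves \eqref{eq:flow}. It is Lipschitz in $t$ with
values in each $X^s$. The equation then shows that it is smooth in $t$.
\end{proof}

\end{document}
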